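\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\cc}[1]{{\mathscr #1}}
\newcommand{\alga}{\mathbf{A}}
\newcommand{\algb}{\mathbf{B}}
\newcommand{\algc}{\mathbf{C}}
\newcommand{\algd}{\mathbf{D}}
\newcommand{\algp}{\mathbf{P}}
\newcommand{\algr}{\mathbf{R}}
\newcommand{\leqsd}{\leq_{\mathrm{sd}}}
\DeclareMathOperator{\csp}{CSP}
\numberwithin{equation}{section}

\title[Tractable algebras with a 2-semilattice quotient]{A short proof of tractability for certain algebras with a $2$-semilattice quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each finite algebra $\algd$ determines a family of constraint satisfaction problems. Payne proved that these can be solved in polynomial time when $\algd$ has a congruence whose classes lie in a tractable variety, and a binary term which is a $2$-semilattice operation on the quotient, is the first projection on the classes, and satisfies $x\cdot(y\cdot z)\approx x\cdot(z\cdot y)$. We prove this theorem directly from the definitions. The argument includes a short proof of Bulatov's theorem on $2$-semilattices which needs no simple quotients, linked relations, or Absorption Theorem. We also shorten the deduction of Payne's corollary on joins of varieties.
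\end{abstract}

\maketitle

\section{Introduction}

A constraint satisfaction problem asks whether finitely many variables can be given values so that specified tuples of them lie in specified relations. Feder and Vardi \cite{fv} conjectured that fixing a finite domain and the available relations always leaves a problem which is in $\mathbf{P}$ or is $\mathbf{NP}$-complete. Bulatov, Jeavons, and Krokhin \cite{bjk} turned this into a question about finite algebras, which Bulatov \cite{bulatovdich} and Zhuk \cite{zhuk} settled in 2017. Both proofs are long, so elementary arguments for natural classes of algebras remain useful.

One such class is that of $2$-semilattices, which Bulatov proved tractable in \cite{bulatov}. Barto and Kozik \cite{bkbounded} later characterized all problems solvable by local consistency; see \cite{brady} for an exposition of this area. In another direction, Bergman and Failing \cite[Theorem~4.1]{bf} proved tractability for certain algebras with a semilattice quotient whose classes lie in a tractable variety. Our subject is the following theorem, in which the quotient need only have a $2$-semilattice operation.

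\begin{thm}[Theorem 1.1 in \cite{payne}]\label{mainthm}
Let $\algd$ be a finite algebra of the same type as a tractable variety $\cc{W}$, and let $\theta$ be a congruence of $\algd$ whose classes are subalgebras belonging to $\cc{W}$. Assume that a binary term $\cdot$ induces a $2$-semilattice operation on $\algd/\theta$ and satisfies
\begin{enumerate}
\item $\cc{W}\vDash x\cdot y\approx x$,
\item $\algd\vDash x\cdot(y\cdot z)\approx x\cdot(z\cdot y)$.
\end{enumerate}
Under these assumptions, $\algd$ is tractable.
\end{thm}

Payne drew the following consequence.

\begin{cor}[Corollary 1.2 in \cite{payne}]\label{maincor}
The join $\cc{W}\vee\cc{T}$ of two similar idempotent varieties is tractable whenever $\cc{W}$ has an edge term and $\cc{T}$ is term equivalent to the variety of $2$-semilattices.
\end{cor}

When $\theta$ is equality, Theorem~\ref{mainthm} is Bulatov's theorem, and this case holds most of the difficulty. The earlier proofs of it known to us pass to simple quotients and analyse their subdirect products. The one in \cite{payne} quotes the Absorption Theorem \cite[Theorem~2.3]{bkcyclic} and a technical lemma on ternary relations \cite[Lemma~3.8]{bulatov}. Payne then follows solutions through each reduction of that proof in order to find a suitable solution modulo $\theta$.

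The proof of Theorem~\ref{mainthm} given here relies on no outside result. It is simpler in three ways. First, we prove the ternary lemma by multiplying a few tuples, without induction and without its hypothesis that one factor is simple. Second, an extremal choice of one binary relation replaces the decomposition along a maximal congruence, so the structure theory of simple algebras disappears. Third, the required solution modulo $\theta$ is found greedily, using only a test for satisfiability.

Several ideas are borrowed. The division of the induction into two cases, and the treatment of the first case, are due to Bulatov \cite{bulatov}. The extremal choice adapts Barto and Kozik's use of a maximal family of proper subsets under propagation \cite{bkbounded}. The plan of trying to lift a single well-chosen solution of the quotient is Payne's. So is the lifting calculation, which for semilattices appears in \cite{bf}, together with the passage to the product of the classes.

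Sections~\ref{algebra} and~\ref{csps} fix terminology, and Section~\ref{ideals} proves two lemmas on $2$-semilattices. Bulatov's theorem is proved in Section~\ref{bulatovsec}, and the greedy construction occupies Section~\ref{greedysec}. Theorem~\ref{mainthm} and Corollary~\ref{maincor} follow in Sections~\ref{mainsec} and~\ref{corsec}.

\section{Algebra}\label{algebra}

We use the standard language of universal algebra. Subuniverses may be empty, and we identify a nonempty one with the subalgebra it carries. A subuniverse $R$ of $\alga\times\algb$ is \emph{subdirect}, written $R\leqsd\alga\times\algb$, if it projects onto both factors. It is \emph{full} if $R=A\times B$. For binary relations $R$ and $S$, put
\begin{gather*}
R[a]=\{b:(a,b)\in R\},\qquad R^{-1}=\{(b,a):(a,b)\in R\},\\
R\circ S=\{(a,c):(a,b)\in R\text{ and }(b,c)\in S\text{ for some }b\}.
\end{gather*}
A relation defined from subuniverses by conjunction and existential quantification is a subuniverse, and a composite of subdirect relations is subdirect.

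We usually abbreviate $x\cdot y$ to $xy$. A \emph{$2$-semilattice} is an algebra $(A;\cdot)$ in which
\[
xx\approx x,\qquad xy\approx yx,\qquad x(xy)\approx xy.
\]
Its singletons are subuniverses. Hence, if $R$ is a subuniverse of a product of two $2$-semilattices, every $R[a]$ is a subuniverse too.

\section{Constraint satisfaction problems}\label{csps}

\begin{dfn}
Let $\algd$ be a finite algebra and $n\geq 2$. An \emph{instance} of $\csp(\algd,n)$ consists of a finite set $X$ of variables and finitely many \emph{constraints} $(\mathbf{x},R)$, where $\mathbf{x}\in X^m$ and $R$ is a subuniverse of $\algd^m$ for some $m\leq n$. A \emph{solution} is a map $s:X\to D$ with $s(\mathbf{x})\in R$ for each constraint. We call $\algd$ \emph{tractable} if, for each fixed $n$, the existence of a solution can be decided in polynomial time. A variety is \emph{tractable} if all its finite members are.
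\end{dfn}

The next definition is a version of the nonempty standard $(2,3)$-instances of \cite{payne}.

\begin{dfn}
A \emph{$(2,3)$-system} on a finite set $X$ consists of nonempty finite $2$-semilattices $\algp_x$ and subuniverses $R_{xy}$ of $\algp_x\times\algp_y$ such that, for all $x,y,z\in X$, not necessarily distinct,
\begin{enumerate}
\item[(P1)] $R_{xx}$ is equality on $P_x$, and $R_{yx}=R_{xy}^{-1}$;
\item[(P2)] $R_{xy}\subseteq R_{xz}\circ R_{zy}$.
\end{enumerate}
A \emph{solution} is an $s\in\prod_{x}P_x$ with $(s(x),s(y))\in R_{xy}$ for all $x,y$.
\end{dfn}

Taking $y=x$ in (P2) shows that all the relations are subdirect. Moreover, the algebra of triangles
\[
\Delta_{xyz}=\{(p,q,r):(p,q)\in R_{xy},\ (p,r)\in R_{xz},\ (q,r)\in R_{yz}\}
\]
projects onto each of $R_{xy}$, $R_{xz}$, and $R_{yz}$.

\section{$2$-semilattices and their ideals}\label{ideals}

An \emph{ideal} of a finite $2$-semilattice $\alga$ is a nonempty set $J\subseteq A$ such that $ja\in J$ for all $j\in J$ and $a\in A$. Two ideals always meet, since both contain the product of an element of one with an element of the other. So there is a least ideal, which we denote by $A'$. It is a subalgebra. We call $\alga$ \emph{strongly connected} if $A'=A$. (The name comes from the digraph with arcs $a\to ab$ used in \cite{bulatov,payne}.)

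\begin{lem}\label{image}
If $h:\alga\to\algb$ is a surjective homomorphism of finite $2$-semilattices, then $h(A')=B'$.
\end{lem}

\begin{proof}
Both $h(A')$ and $h^{-1}(B')$ are ideals, so $B'\subseteq h(A')$ and $A'\subseteq h^{-1}(B')$.
\end{proof}

For simple $\alga$, the following is \cite[Lemma~3.8]{bulatov}. The point is the first paragraph of the proof; the last paragraph is a standard argument.

\begin{lem}\label{key}
Let $\alga,\algb,\algc$ be finite $2$-semilattices and $\algr\leqsd\algb\times\algc$, with $\alga$ and $\algr$ strongly connected. If $T\leqsd\alga\times\algr$ and $T[a]\leqsd\algb\times\algc$ for every $a\in A$, then $T=A\times R$.
\end{lem}

\begin{proof}
We claim that $T[a]'\subseteq T[ab]'$ for all $a,b\in A$. Put $J=T[ab]'$. If $j\in J$ and $t\in T[a]$, then $jt\in T[(ab)a]=T[ab]$, and therefore
\[
jt=j(jt)\in J.
\]
So $J\cap T[a]$ is an ideal of $T[a]$ provided that it is nonempty, and the claim will follow. Take $j=(p,q)\in J$. Being subdirect, $T[a]$ contains pairs $(p,q_1)$ and $(p_1,q)$, and hence their product $t=(pp_1,qq_1)$. Then $t=jt$, so $t\in J\cap T[a]$. This proves the claim.

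Choose any $a_0\in A$ and $r\in T[a_0]'$. By the claim, $\{a:r\in T[a]'\}$ is an ideal of $\alga$, so it equals $A$. Thus $K=\bigcap_{a\in A}T[a]$ is nonempty.

Let $k\in K$ and $s\in R$. The set $N=\{a:(a,ks)\in T\}$ is nonempty because $T$ is subdirect. It is an ideal, because $(ab,ks)=(a,ks)(b,k)\in T$ for $a\in N$ and $b\in A$. Hence $N=A$, which says that $ks\in K$. So $K$ is an ideal of $\algr$, and $K=R$.
\end{proof}

\section{Bulatov's theorem}\label{bulatovsec}

\begin{thm}[cf.\ Theorem 3.1 in \cite{bulatov}]\label{bulatovthm}
Every $(2,3)$-system has a solution.
\end{thm}

\begin{proof}
If each $P_x$ is a singleton, the only assignment is a solution. Otherwise, by induction on $\sum_{x,y}|R_{xy}|$, it is enough to find a strictly smaller $(2,3)$-system on $X$ inside the given one.

\smallskip
\emph{Case 1: some $R_{xy}$ is not strongly connected.} Take the algebras $P_x'$ and the relations $R_{xy}'$. By Lemma~\ref{image}, we have $R_{xy}'\subseteq P_x'\times P_y'$, and (P1) is preserved. By the same lemma, $\Delta_{xyz}'$ projects onto each of $R_{xy}'$, $R_{xz}'$, and $R_{yz}'$, which gives (P2).

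\smallskip
\emph{Case 2: every $R_{xy}$ is strongly connected.} Choose $u$ with $|P_u|>1$ and put $\alga=\algp_u$. This algebra is isomorphic to $R_{uu}$, so it is strongly connected. Consider the pairs $(v,E)$ in which $v\in X$ and $E\leqsd\alga\times\algp_v$ is not full. One such pair is $(u,R_{uu})$. Choose a pair maximizing $\sum_{x\in X}|E\circ R_{vx}|$, and write
\[
E_x=E\circ R_{vx}\leqsd\alga\times\algp_x .
\]
For all $x,y\in X$,
\begin{equation}\label{propagate}
E_y\subseteq E_x\circ R_{xy},\quad\text{with equality if $E_x$ is not full.}
\end{equation}
Indeed, the inclusion follows from (P2). If $E_x$ is not full, then $(x,E_x)$ is one of the pairs considered, and a strict inclusion for any $y$ would contradict maximality.

Fix $a\in A$ with $E[a]\neq P_v$, and define
\[
Q_x=E_x[a],\qquad Q_{xy}=R_{xy}\cap(Q_x\times Q_y).
\]
The $Q_x$ are nonempty subuniverses, $Q_v=E[a]$ is smaller than $P_v$, and (P1) holds. To verify (P2), let $(p,q)\in Q_{xy}$ and $z\in X$. We need some $r\in Q_z$ with $(p,q,r)\in\Delta_{xyz}$.

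If $E_x$ is not full, any $r$ with $(p,q,r)\in\Delta_{xyz}$ will do, since $(a,r)\in E_x\circ R_{xz}=E_z$. The same applies if $E_y$ is not full. Suppose then that both are full, and let
\[
T=\{(b,(c,d)):(c,d,r)\in\Delta_{xyz}\text{ for some }r\in E_z[b]\}.
\]
Since $E_z$ is subdirect and $\Delta_{xyz}$ projects onto $R_{xy}$ and $P_z$, we have $T\leqsd\alga\times\algr_{xy}$. Given $b\in A$ and $c\in P_x$, fullness and \eqref{propagate} yield $(b,c)\in E_x\subseteq E_z\circ R_{zx}$. So $(c,r)\in R_{xz}$ for some $r\in E_z[b]$, and extending this pair to a triangle gives $(c,d)\in T[b]$ for some $d$. Thus $T[b]$ projects onto $P_x$, and symmetrically onto $P_y$. Lemma~\ref{key} now shows that $T=A\times R_{xy}$. In particular $(a,(p,q))\in T$, which supplies the required $r$.
\end{proof}

The usual consistency algorithm, with the constraints playing the role of variables, turns this into a decision procedure for every arity.

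\begin{cor}\label{decide}
Every finite $2$-semilattice $\alga$ is tractable.
\end{cor}

\begin{proof}
Number the constraints of an instance of $\csp(\alga,n)$ from $1$ to $\ell$. Let $P_i$ be the set of assignments to the variables of the $i$th constraint which satisfy that constraint. Let $R_{ij}\subseteq P_i\times P_j$ consist of the pairs that agree on their common variables. These sets are closed under multiplication. The instance is solvable exactly when there are $p_i\in P_i$ with $(p_i,p_j)\in R_{ij}$ for all $i,j$.

While some $R_{ij}$ is not contained in some $R_{ik}\circ R_{kj}$, replace it by the intersection of the two, and replace $R_{ji}$ by the inverse of the result. This preserves closure under multiplication and the admissible choices of $(p_i)$. It takes polynomial time, since there are at most $\ell^2|A|^{2n}$ pairs to delete. If some relation ends up empty, there is no solution. Otherwise, shrink each $P_i$ to $\{p:(p,p)\in R_{ii}\}$. The cases $k=i$ and $k=j$ show that still $R_{ij}\subseteq P_i\times P_j$. We now have a $(2,3)$-system, and Theorem~\ref{bulatovthm} provides a solution.
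\end{proof}

\section{Solutions in the least ideal}\label{greedysec}

The solutions of an instance over a $2$-semilattice are closed under pointwise multiplication. There may be exponentially many, but an element of their least ideal is easy to find. It will take the place of the ``Bulatov solution'' of \cite{payne}.

\begin{lem}\label{greedy}
Fix a finite $2$-semilattice $\alga$ and $n\geq2$. Given an instance of $\csp(\alga,n)$ with nonempty solution set $S$, one can compute an element of $S'$ in polynomial time.
\end{lem}

\begin{proof}
List the variables as $x_1,\dots,x_k$ and put $S_0=S$. For $i=1,\dots,k$, let $V_i=\{s(x_i):s\in S_{i-1}\}$, choose $a_i\in V_i'$, and put
\[
S_i=\{s\in S_{i-1}:s(x_i)=a_i\}.
\]
Fixing the value of a variable is a permitted constraint, so $|A|$ applications of Corollary~\ref{decide} compute $V_i$. Hence the $a_i$ can be found in polynomial time.

By Lemma~\ref{image}, evaluation at $x_i$ maps $S_{i-1}'$ onto $V_i'$. Thus $S_{i-1}'\cap S_i$ is nonempty, and so is an ideal of $S_i$. It follows that $S_i'\subseteq S_{i-1}'$ for each $i$. The only element of $S_k$, namely $x_i\mapsto a_i$, therefore lies in $S'$.
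\end{proof}

\section{A proof of Theorem~\ref{mainthm}}\label{mainsec}

Assume the hypotheses of Theorem~\ref{mainthm} and fix $n\geq 2$. Let $\alga$ be the $2$-semilattice $(D/\theta;\cdot)$. For an instance $\cc{I}$ of $\csp(\algd,n)$ with variable set $X$, replacing each relation by its image modulo $\theta$ gives an instance $\cc{I}/\theta$ of $\csp(\alga,n)$. A solution $\varphi$ of $\cc{I}/\theta$ \emph{lifts} if $\cc{I}$ has a solution $s$ with $s(x)\in\varphi(x)$ for all $x\in X$.

\begin{lem}\label{lift}
If $\cc{I}$ is solvable, the solutions of $\cc{I}/\theta$ that lift form an ideal in the algebra of all solutions of $\cc{I}/\theta$.
\end{lem}

\begin{proof}
For $a\in D$ and $(b,c)\in\theta$, hypotheses (1) and (2) give
\begin{equation}\label{action}
ab=a(bc)=a(cb)=ac.
\end{equation}
Since $\cc{I}$ is solvable, some solution of $\cc{I}/\theta$ lifts. Let $\varphi$ and $\psi$ be solutions of $\cc{I}/\theta$, and suppose that $\varphi$ lifts to $s$. Choose any $t(x)\in\psi(x)$ for each $x\in X$. For each constraint $(\mathbf{x},R)$ of $\cc{I}$, some $\mathbf{r}\in R$ agrees with $t(\mathbf{x})$ modulo $\theta$. By \eqref{action},
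\[
s(\mathbf{x})\cdot t(\mathbf{x})=s(\mathbf{x})\cdot\mathbf{r}\in R.
\]
So $st$ solves $\cc{I}$, and $\varphi\psi$ lifts.
\end{proof}

\begin{algorithm}
\caption{Decide an instance $\cc{I}$ of $\csp(\algd,n)$}\label{mainalg}
\begin{algorithmic}[1]
\State If $\cc{I}/\theta$ has no solution, answer NO and stop.
\State Find $\varphi$ in the least ideal of the algebra of solutions of $\cc{I}/\theta$.
\State Answer YES if $\varphi$ lifts, and NO if it does not.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
If Algorithm~\ref{mainalg} answers YES, then $\cc{I}$ is solvable. Conversely, if $\cc{I}$ is solvable, then so is $\cc{I}/\theta$, and $\varphi$ belongs to the ideal of Lemma~\ref{lift}, so the answer is YES. Lines 1 and 2 take polynomial time by Corollary~\ref{decide} and Lemma~\ref{greedy}.

For line 3, let $\algb$ be the product of all the $\theta$-classes. It is a fixed finite member of $\cc{W}$, and so is tractable. For $x\in X$, projection to the factor $\varphi(x)$ is a homomorphism $\pi_x:\algb\to\algd$ with image $\varphi(x)$. In each constraint $((x_1,\dots,x_m),R)$ of $\cc{I}$, replace $R$ by its preimage under $\pi_{x_1}\times\dots\times\pi_{x_m}$. This produces an instance of $\csp(\algb,n)$, and $g:X\to B$ solves it exactly when $x\mapsto\pi_x(g(x))$ solves $\cc{I}$. Thus the new instance is solvable if and only if $\varphi$ lifts, and line 3 also takes polynomial time.
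\end{proof}

\section{A proof of Corollary~\ref{maincor}}\label{corsec}

A term $e$ of arity $k+1\geq3$ is an \emph{edge term} if $e(u_1,\dots,u_{k+1})\approx x$ holds whenever $u_1,\dots,u_{k+1}\in\{x,y\}$ and the set of positions occupied by $y$ is $\{1,2\}$, $\{1,3\}$, or $\{i\}$ with $i\geq4$. Like Payne, we use for the corollary the theorem that every finite algebra with an edge term is tractable \cite[Corollary~4.2]{immvw}. The term and congruence below play the same roles as in \cite{payne}, but no Maltsev products are needed.

\begin{proof}[Proof of Corollary~\ref{maincor}]
Let $e$ be an edge term for $\cc{W}$, and let $*$ be the $2$-semilattice term of $\cc{T}$ given by the term equivalence. In $\cc{T}$, the term $e(x_1,\dots,x_{k+1})$ equals a $*$-product of some of its variables. Choose $x_i$ occurring in this product, and an edge identity $g(x,y)\approx x$ whose left side has $y$ in position $i$. Define $xy=g(x,x*y)$. In $\cc{W}$ this equals $x$. In $\cc{T}$ it is a $*$-product of copies of $x$ and at least one copy of $x*y$, so it equals $x*y$.

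Let $\algd\in\cc{W}\vee\cc{T}$ be finite. The following identities hold in both varieties, and hence in $\algd$:
\begin{enumerate}
\item[(a)] $w\cdot p\approx w\cdot q$, whenever $\cc{T}\vDash p\approx q$ and $w$ is a new variable;
\item[(b)] $p(xy,yx)\approx q(xy,yx)$, whenever $\cc{W}\vDash p(x,y)\approx q(x,y)$.
\end{enumerate}
For (b), note that both sides equal $xy$ in $\cc{T}$.

Define an equivalence relation $\theta$ on $D$ by putting $(a,b)\in\theta$ when $ca=cb$ for every $c\in D$. Taking $c=a$ and $c=b$ shows that such pairs satisfy $ab=a$ and $ba=b$. If $f$ is a basic operation and $(a_j,b_j)\in\theta$ for each $j$, then (a) gives
\[
f(a_1,\dots,a_m)=f(a_1b_1,\dots,a_mb_m)\mathrel{\theta}f(b_1a_1,\dots,b_ma_m)=f(b_1,\dots,b_m).
\]
So $\theta$ is a congruence, and its classes are subalgebras by idempotence. By (a) again, $\algd/\theta\in\cc{T}$ and $\algd\vDash x(yz)\approx x(zy)$. By (b), each class belongs to the variety defined by the identities of $\cc{W}$ in at most two variables. That variety satisfies $xy\approx x$, and it is tractable because it has the edge term $e$. Theorem~\ref{mainthm}, applied with this variety, shows that $\algd$ is tractable.
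\end{proof}

\section{Concluding remarks}

The proof of Theorem~\ref{mainthm} decides an instance of $\csp(\algd,n)$ with at most one call to $\csp(\algb,n)$, where $\algb$ is the product of the $\theta$-classes. Hypotheses (1) and (2) enter only through \eqref{action}. An example at the end of \cite{payne} shows that without (2), an instance can be solvable even though no solution in the least ideal lifts. For semilattice quotients with Maltsev classes, tractability is known without (2), by considerably harder arguments \cite{bulatovsbm,smb}.

\end{document}
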